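# A short proof that cubulated relatively hyperbolic groups are virtually special

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes, and then Groves and Manning, extended Agol's theorem to relatively hyperbolic groups whose peripheral subgroups act virtually specially on convex cores. We give a short reduction of this theorem to the hyperbolic case. Using retractions of a right-angled Coxeter group, we choose a single Dehn filling whose natural walls give a proper cocompact cubulation. Agol's theorem is then applied once.

## 1. Introduction

A proper cocompact action on a CAT(0) cube complex is *virtually special* if some finite-index subgroup acts freely with special quotient.

**Theorem** (Reyes [Re, Theorem 1.2]). *Let $G$ act properly and cocompactly on a CAT(0) cube complex $X$, and let $G$ be hyperbolic relative to a finite collection $\mathcal P$. Suppose that each $P\in\mathcal P$ acts cocompactly on some convex subcomplex of $X$, and that this action is virtually special. Then the action of $G$ on $X$ is virtually special.*

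### Previous proofs

The hyperbolic case is Agol's theorem [Ag]. I know of two proofs of the general case.

Reyes [Re] carries out Agol's colouring and gluing construction in the relative setting and proves a relative hierarchy theorem. He uses Wise's quasiconvex hierarchy theorem [Wi], Einstein's relative malnormal special quotient theorem [Ei], and the weak separation theorem in the appendix to [Ag]. He also has to control relative height and double cosets under Dehn filling.

Groves and Manning [GM1] recubulate $G$ to obtain an improper action and analyse its cell stabilizers. They then use their theory of improper actions [GM2], whose main theorem rests on both Agol's theorem and Wise's hierarchy theorem. They too must control double cosets under Dehn filling, and they use the appendix of [Re] to match their hypotheses with those above.

### What is new

The contribution is the proof. We cubulate one hyperbolic Dehn filling $G/K$ *properly*, so that Agol's theorem applies to it directly. There are three points.

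1. Proposition 3.1 shows that, in suitable finite covers of a special cube complex, mod 2 crossing numbers separate any two distant vertices. The distance required does not depend on the depth of the cover. This is the source of properness.
2. One elementary lemma about gate projections (Lemma 4.3) controls both $K$ and the walls.
3. The hyperplane pathologies are excluded in $K\backslash X$ by a short induction (Lemma 5.1). This replaces the study of double cosets under filling.

Like [GM1], we use Agol's theorem and do not reprove it. The reduction needs no hierarchy, special quotient theorem, improper action, cusped space or relative quasiconvexity. No result of [Re], [GM1], [GM2] or [Ei] is used.

Several ideas are borrowed. Walls of this kind appear in Wise's cubical small cancellation theory [Wi] and in [GM1], and our condition (M3) resembles a hypothesis of Wise's properness criterion [Wi, Theorem 5.44]. Lemma 4.4 is a cubical version of the windmill argument of Gromov and of Dahmani, Guirardel and Osin [DGO]. Lemma 2.2 is the canonical completion of [HaW], in the form given by Shepherd [Sh]. Finite quotients compatible with commuting retractions were used by Minasyan [Mi2].

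### Results used

Apart from basic facts on cube complexes and right-angled Coxeter groups, we use the following.

**(A) Hyperbolic groups** ([Ag, Theorem 1.1], [HaW, Theorem 1.3], [Mi1, Theorem 1.1]). A hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex is virtually torsion-free, and the product of any two of its quasiconvex subgroups is separable.

**(B) Peripheral cosets** ([DS, Theorem 4.1 and Lemma 4.15]). In a finitely generated relatively hyperbolic group, the $r$-neighbourhoods of two distinct peripheral cosets intersect in a set of diameter bounded in terms of $r$. A quasigeodesic with both ends in a peripheral coset stays within a distance of that coset that is bounded in terms of the quasigeodesic constants.

**(C) Dehn filling** ([Os, Theorem 1.1 and Corollary 1.2]). There is a finite set $F\subset G\setminus\{1\}$ such that, if the subgroups $N_P\lhd P$ have finite index and miss $F$, then $G/\langle\langle N_P:P\in\mathcal P\rangle\rangle$ is hyperbolic.

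**(D) Sageev's construction** ([Sa], [HrW, Theorem 1.4 and Section 7]). Let a group act properly and cocompactly on a connected hyperbolic graph, preserving a family of partitions of the vertex set into two nonempty parts. Suppose that:

- every edge is cut by exactly one partition;
- the edges cut by each partition form a quasiconvex set;
- the number of partitions separating two vertices is at least a fixed positive multiple of their distance.

Then the group acts properly and cocompactly on the dual CAT(0) cube complex.

## 2. Cube complexes

We identify a CAT(0) cube complex $X$, and each convex subcomplex, with its vertex set. The distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$. The *carrier* $C(U)$ of a hyperplane $U$ is the convex set of endpoints of the edges dual to $U$. Two hyperplanes *touch* if their carriers meet. In particular, equal or crossing hyperplanes touch.

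We use the following standard facts about nonempty convex sets $A,A'$.

- There is a nearest-point projection, or gate map, $\pi_A$. A hyperplane separates $x$ from $\pi_Ax$ if and only if it separates $x$ from $A$. It separates $\pi_Ax$ from $\pi_Ay$ if and only if it crosses $A$ and separates $x$ from $y$.
- Images and preimages of convex sets under $\pi_A$ are convex. If $A$ meets $A'$, then $\pi_AA'=A\cap A'$.
- An edge with one end in $A$ lies in $A$ if its hyperplane crosses $A$.
- Finitely many pairwise intersecting convex sets have a common vertex. Thus two hyperplanes crossing $A$ cross, or touch, in $X$ if and only if they do so in $A$.
- The product $\pi_AA'\times\{0,\dots,d(A,A')\}$ embeds isometrically in $X$, with $(p,t)$ at distance $t$ from $A$. This product is the *bridge*.
- The convex hull of the $r$-neighbourhood of $A$ lies in its $(r\dim X)$-neighbourhood.

For vertices or sets, write $d_A(\cdot,\cdot)$ for the least distance between their projections to $A$.

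### Parity

For a set $O$ of hyperplanes, let $\varepsilon_O(x,y)\in\mathbb Z/2$ count the members of $O$ that separate $x$ from $y$. Then $\varepsilon_O(x,z)=\varepsilon_O(x,y)+\varepsilon_O(y,z)$. If a group $H$ preserves $O$, then $h\mapsto\varepsilon_O(x,hx)$ is a homomorphism independent of $x$.

Let $H^{\rm ev}$ be the common kernel of these homomorphisms, as $O$ ranges over the $H$-orbits of hyperplanes. It has finite index in $H$ when $H$ acts cocompactly.

### Special actions

Consider the following condition on an action of $H$. It passes to subgroups.

> **(★)** Suppose that $h\in H$ and that $U$ touches $hU'$. If $U=U'$, then $U=hU'$. If $U$ crosses $U'$, then $U$ crosses $hU'$.

**Lemma 2.1.** *A proper cocompact action is virtually special if and only if some finite-index subgroup acts freely and satisfies (★).*

*Proof.* By [HaW, Proposition 3.10], a compact special complex has a finite cover with no self-intersection, no self-osculation of either kind, and no inter-osculation. Its fundamental group satisfies (★).

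Conversely, let $H$ act freely and satisfy (★). Fix a vertex $x$. Orient each edge dual to a member of an $H$-orbit $O$ from its end with $\varepsilon_O(x,\cdot)=0$ to its other end. Crossing hyperplanes lie in different orbits, so opposite sides of a square are oriented alike. The group $H^{\rm ev}$ preserves these orientations, so the hyperplanes of its quotient are two-sided. Condition (★) excludes the other pathologies. ∎

We recall the Coxeter embedding of [HaW]. Let $H$ act freely and cocompactly on a CAT(0) cube complex $Z$ and satisfy (★). Let $S$ be the finite set of $H$-orbits of hyperplanes. Let $W$ be the right-angled Coxeter group on $S$ in which two generators commute when they contain crossing hyperplanes. We regard $W$ as the vertex set of its Davis cube complex, with edges $\{w,ws\}$ labelled $s$.

Reading labels along paths from a base vertex defines a map $Z\to W$. By (★) it is a local isometry, and hence an embedding with convex image. So we may regard $Z$ as a convex subset of $W$ containing $1$, and $H$ as a subgroup of $W$ acting by left multiplication.

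For $I\subset S$, let $W_I=\langle I\rangle$. Let $\operatorname{st}(s)$ consist of $s$ and the generators commuting with $s$. The hyperplane dual to $\{w,ws\}$ has carrier $wW_{\operatorname{st}(s)}$ and is preserved by $wW_{\operatorname{st}(s)}w^{-1}$.

**Lemma 2.2.** *Let a subgroup $H\le W$ act cocompactly on a convex set $A\subset W$. There is a finite-index subgroup $V\lhd W$ such that, for $g\in V$:*

*(a) if $gA$ meets $A$, then $g\in H$;*

*(b) if $U$ crosses $A$ and $C(gU)$ meets $A$, then $gU$ crosses $A$.*

*Proof.* For $a\in A$ and $s\in S$, put $a*s=as$ if $as\in A$, and $a*s=a$ otherwise. This is an involution of $A$. A square meeting $A$ meets it in a face, so commuting generators give commuting involutions. We obtain a right action of $W$ on $A$ that commutes with $H$. Following a geodesic shows that $a*(a^{-1}b)=b$ for $a,b\in A$. Let $V$ be the kernel of the action on the finite set $H\backslash A$.

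(a) If $b=ga$ with $a,b\in A$, then $a^{-1}b\in V$. Hence $Hb=Ha$, and $g\in H$.

(b) Let $U$ be dual to $\{a,as\}\subset A$, and let $b=gau\in A$ with $u\in W_{\operatorname{st}(s)}$. Then $a^{-1}b\in Vu$, so $Hb=H(a*u)$. The vertex $a*u$ lies in $A\cap C(U)$, so its $s$-edge lies in $A$. Therefore the $s$-edge at $b$ lies in $A$, and this edge is dual to $gU$. ∎

The next statement is due to Reyes [Re, Appendix A]. We give a shorter proof.

**Lemma 2.3.** *Let $P$ act properly and cocompactly on a CAT(0) cube complex $Z$, preserving a convex set $Z_0$. If the action on $Z_0$ is virtually special, then so is the action on $Z$.*

*Proof.* After passing to finite index, $P$ acts freely on $Z_0$ and satisfies (★) there. It is then torsion-free, so it acts freely on $Z$.

The stabilizer of a hyperplane $U$ of $Z$ acts cocompactly on $A=\pi_{Z_0}C(U)$. If $gU$ touches $U$, then $gA$ meets $A$. Apply Lemma 2.2(a) to one $U$ from each orbit and pass to a finite-index normal subgroup. We may now assume that distinct hyperplanes in one $P$-orbit never touch.

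Keeping $P$ fixed, we induct on the number of orbits of hyperplanes that do not cross $Z_0$. If $Z_0\ne Z$, let $U$ be dual to an edge leaving $Z_0$. Let $Z_1$ consist of the vertices separated from $Z_0$ by no hyperplane outside the orbit $PU$. It is invariant, and it is convex because it is an intersection of halfspaces. Its hyperplanes are the *old* ones, which cross $Z_0$, and the *new* ones, which form $PU$. It suffices to show that the action on $Z_1$ is virtually special.

Take a finite-index subgroup $P_0\lhd P$ satisfying (★) on $Z_0$, and put $A=C(U)\cap Z_0$. An old hyperplane crosses $U$ exactly when it crosses $A$. It touches $U$ exactly when its carrier meets $A$. So Lemma 2.2(b) gives a finite-index subgroup $P_1\le P_0$, normal in $P$, that satisfies (★) for $U$ and any old $U'$. By normality the same holds with any new hyperplane in place of $U$.

New hyperplanes do not touch one another, and pairs of old hyperplanes are covered by the choice of $P_0$. Hence $P_1$ satisfies (★) on $Z_1$. ∎

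## 3. Choosing the filling

This section contains the main new step. The essential point is that $E$ does not depend on $L$.

**Proposition 3.1.** *Let $P$ act properly, cocompactly and virtually specially on a CAT(0) cube complex $Z$, and let $b\in\mathbb N$. There is a constant $E$ such that, for every $L$, some finite-index subgroup $M\lhd P$ has the following properties. Here $N=M^{\rm ev}$.*

**(M1)** *Every nontrivial element of $M$ moves every vertex of $Z$ by more than $L$.*

**(M2)** *Suppose that $m\in M$ and $d(C(U),C(mU'))\le L$. If $U=U'$, then $U=mU'$. If $U$ crosses $U'$, then $U$ crosses $mU'$.*

**(M3)** *If $d(p,Nq)>E$, then some $M$-orbit $O$ of hyperplanes has $\varepsilon_O(p,q)=1$ and has all its carriers at distance more than $b$ from both $p$ and $q$.*

*Proof.* Take a finite-index subgroup $P_0\lhd P$ that acts freely and satisfies (★). Embed $Z\subset W$ and $P_0\le W$ as above. Put
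$$r=b+1,\qquad E=4r|S|.$$
We may assume that $L\ge2(E+r)$. Choose a finite-index subgroup $V\lhd W$ such that:

1. $V$ has no nontrivial element of length at most $4L$;
2. if $v\in V$ and $d(Z,vZ)\le E$, then $v\in P_0$;
3. every endomorphism of $W$ maps $V$ into $V$.

Residual finiteness of $W$ gives (1). Lemma 2.2(a), applied to the hull of the $E$-neighbourhood of $Z$ in $W$, gives (2). To obtain (3), replace $V$ by the intersection of the kernels of all homomorphisms $W\to W/V$.

Set $M=P_0\cap V$. An element $g\in P$ permutes $S$, so it induces an automorphism $\alpha_g$ of $W$, and it acts on $Z$ by $z\mapsto g(1)\alpha_g(z)$. Thus conjugation by $g$ on $P_0$ extends to an automorphism of $W$, namely $\alpha_g$ followed by conjugation by $g(1)$. By (3), $M$ is normal in $P$. Property (M1) follows from (1).

Use bars for images in $\overline W=W/V$, which we give the word length $|\cdot|$ coming from $S$. Let $\rho_I:W\to W_I$ be the retraction that kills $S\setminus I$. By (3), these retractions descend to $\overline W$. They do not increase length, and $\rho_I\rho_J=\rho_{I\cap J}$.

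In either $W$ or $\overline W$, an element $u$ lies in the product of the subgroups generated by $I$ and $J$ if and only if
$$u=\rho_I(u)\,\rho_{I\cap J}(u)^{-1}\rho_J(u).$$
This is checked by substituting a product for $u$. With (1), it gives
$$|u|\le L\ \text{ and }\ \bar u\in\overline W_I\overline W_J\quad\Longrightarrow\quad u\in W_IW_J.\tag{3.1}$$

*Proof of (M2).* Let $U,U'$ be equal or crossing. Write their carriers in $W$ as $wW_I$ and $wW_J$, with a common vertex $w$. The distance assumption says that $w^{-1}mw\in W_IuW_J$ for some $u$ with $|u|\le L$. Since $\bar m=1$, (3.1) gives $w^{-1}mw\in W_IW_J$. So $m=gg'$, where $g\in W$ preserves $U$ and $g'\in W$ preserves $U'$. The pair $(U,mU')$ is therefore the translate by $g$ of $(U,U')$.

*Proof of (M3).* Suppose that every $M$-orbit $O$ with $\varepsilon_O(p,q)=1$ has a member dual to an edge in the $r$-ball about $p$ or the $r$-ball about $q$. We show that $d(p,Nq)\le E$. Balls are taken in $W$.

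For $s\in S$, the hyperplanes of $W$ labelled $s$ are pairwise disjoint. They are therefore the edges of a dual tree $T_s$, whose vertices are the cosets $wW_{S\setminus s}$. Let $\Theta_s$ be the quotient graph $M\backslash T_s$. A path from $x$ to $y$ in $Z$ maps to a path in $\Theta_s$. The edges used an odd number of times are exactly the $M$-orbits $O$ labelled $s$ with $\varepsilon_O(x,y)=1$.

*Step 1: there is $m\in M$ with $d(p,mq)\le E$.* For a path from $p$ to $q$, the edges of $\Theta_s$ used an odd number of times contain a path from the image of $p$ to the image of $q$. Each of these edges lies in the image of one of the two $r$-balls. So the images of the two balls share a vertex.

Put $g=\bar p^{-1}\bar q$. We have shown that, for each $s$,
$$g=a\,h\,c\qquad\text{with } |a|,|c|\le r\text{ and } h\in\overline W_{S\setminus s}.$$
If $s\in I$, then $\rho_I(h)=\rho_{I\setminus s}(h)=\rho_{I\setminus s}(a^{-1}gc^{-1})$. Hence
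$$|\rho_I(g)|\le 2r+|\rho_I(h)|\le 4r+|\rho_{I\setminus s}(g)|.$$
Deleting the generators one at a time gives $|g|\le4r|S|=E$. So $d(p,mq)\le E$ for some $m\in V$, and $m\in M$ by (2).

*Step 2: this $m$ lies in $N$.* If $\varepsilon_O(q,mq)=1$, then $\varepsilon_O(p,q)=1$ or $\varepsilon_O(p,mq)=1$. In either case $O$ has a member dual to an edge in the $(E+r)$-ball about $p$. Here a member near $q$ is first translated by $m$.

The image of this ball in $T_s$ is a subtree. It embeds in $\Theta_s$, by (3.1) with $I=J=S\setminus s$. A path from $q$ to $mq$ maps to a closed path in $\Theta_s$. The edges it uses an odd number of times form a mod 2 cycle inside this embedded tree, so there are none. This holds for every $s$, and so $m\in M^{\rm ev}=N$. ∎

## 4. Cones and chains

From now on, $G$, $X$ and $\mathcal P$ are as in the Theorem.

**Lemma 4.1.** *Each infinite $P\in\mathcal P$ is the stabilizer of a convex set $Z_P$ on which it acts cocompactly and virtually specially. Call the $G$-translates of these sets* cones. *They can be chosen so that, for some integer $B\ge1$,*
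$$\operatorname{diam}\pi_ZA\le B$$
*whenever $Z$ is a cone and $A$ is one of the following: a convex set disjoint from $Z$, the carrier of a hyperplane not crossing $Z$, or a cone other than $Z$.*

*Proof.* Let $Z_0$ be the given core for $P$. By (B), there is an integer $r$ such that every $(3,0)$-quasigeodesic with ends in $Z_0$ stays at distance less than $r$ from $Z_0$.

If $A$ is convex and $d(A,Z_0)\ge r$, then $\operatorname{diam}\pi_{Z_0}A<r$. Otherwise the bridge contains an isometric $r\times r$ grid with one side in $Z_0$, and the other three sides contradict the choice of $r$.

Let $Z_P$ be the hull of the $r$-neighbourhood of $Z_0$. The action of $P$ on $Z_P$ is cocompact, and it is virtually special by Lemma 2.3. The maps $\pi_{Z_P}$ and $\pi_{Z_0}=\pi_{Z_0}\pi_{Z_P}$ differ by at most $r\dim X$. This gives the bound for convex sets disjoint from a cone $Z$.

If $U$ does not cross $Z$, then $\pi_ZC(U)$ lies in the projection of the halfspace of $U$ that misses $Z$. If another cone $Z'$ meets $Z$, then $\pi_ZZ'=Z\cap Z'$, which is uniformly bounded by (B). Finally, cones are unbounded, so (B) shows that distinct peripheral cosets $gP$ give distinct cones $gZ_P$. In particular, $P$ is the full stabilizer of $Z_P$. ∎

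**Lemma 4.2.** *Let $Z,Z'$ be cones.*

*(a) If $d_Z(x,y)>B$, and $h\in G$ preserves $Z$ and satisfies $d_Z(x,hy)<d_Z(x,y)$, then $d(x,hy)<d(x,y)$.*

*(b) If $z\notin Z$ lies on a geodesic from $x$ to $y$, then $d_Z(z,x)\le B$ or $d_Z(z,y)\le B$.*

*(c) If $d_Z(x,Z')>B$, then $\pi_{Z'}x\in\pi_{Z'}Z$.*

*Proof.* (a) No halfspace disjoint from $Z$ contains both $x$ and $y$. Counting hyperplanes gives
$$d(x,y)=d(x,Z)+d_Z(x,y)+d(y,Z).$$
On the other hand, $d(x,hy)\le d(x,Z)+d_Z(x,hy)+d(y,Z)$.

(b) Some halfspace contains $z$ and misses $Z$. It also contains $x$ or $y$.

(c) If $\pi_{Z'}x\ne\pi_{Z'}\pi_Zx$, then some hyperplane crossing $Z'$ separates $x$ from $\pi_Zx$, and hence from $Z$. Its halfspace containing $x$ misses $Z$ and meets $Z'$. So $d_Z(x,Z')\le B$. ∎

Part (c) is a form of Behrstock's inequality.

A *chain* is a sequence $A_0,Z_1,A_1,\dots,Z_\ell,A_\ell$ of convex sets $A_i$ and cones $Z_i$, with $\ell\ge0$, such that
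$$Z_i\ne Z_{i+1},\qquad Z_i\text{ meets }A_{i-1}\text{ and }A_i,\qquad d_{Z_i}(A_{i-1},A_i)>5B.$$

**Lemma 4.3.** *In a chain, let $x\in A_0$ and $y\in A_\ell$.*

*(a) For each $i$, we have $d_{Z_i}(x,A_{i-1})\le B$ and $d_{Z_i}(y,A_i)\le B$.*

*(b) If $Z$ is a cone different from every $Z_i$, and $\operatorname{diam}\pi_ZA_i\le B$ for every $i$, then $d_Z(x,y)\le3B$.*

*Proof.* (a) Since $Z_{i-1}$ meets $A_{i-1}$, every point of $\pi_{Z_i}Z_{i-1}$ is within $B$ of $\pi_{Z_i}A_{i-1}$. Likewise every point of $\pi_{Z_i}Z_{i+1}$ is within $B$ of $\pi_{Z_i}A_i$.

The claim for $x$ is trivial when $i=1$. If it holds for $i<\ell$, then $d_{Z_i}(x,Z_{i+1})>3B$. Lemma 4.2(c) gives $\pi_{Z_{i+1}}x\in\pi_{Z_{i+1}}Z_i$, which proves the claim for $i+1$. The claim for $y$ is symmetric.

(b) By (a), $d_{Z_i}(x,y)>3B$. Since $\operatorname{diam}\pi_{Z_i}Z\le B$, either $d_{Z_i}(x,Z)>B$ or $d_{Z_i}(y,Z)>B$. By Lemma 4.2(c), $\pi_ZZ_i$ contains $\pi_Zx$ or $\pi_Zy$.

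Put $Z_0=\{x\}$ and $Z_{\ell+1}=\{y\}$. Take the largest $i\le\ell$ with $\pi_Zx\in\pi_ZZ_i$. Then $\pi_Zy\in\pi_ZZ_{i+1}$. The set $A_i$ meets both $Z_i$ and $Z_{i+1}$, and each of these three sets has projection to $Z$ of diameter at most $B$. ∎

Put
$$D_0=2(3B+2)\dim X,\qquad D=D_0+B.$$
The hull of a set of diameter at most $3B+2$ has diameter at most $D_0$.

**Lemma 4.4** (Greendlinger lemma). *Let $L\ge2D+6B$. For each cone $Z$, let $H_Z$ be a subgroup of its stabilizer, with $H_{gZ}=gH_Zg^{-1}$ for $g\in G$. Suppose that nontrivial elements of $H_Z$ move every vertex of $Z$ by more than $L$.*

*For every vertex $x$ and every $k\ne1$ in the group generated by all the $H_Z$, there are a cone $Z$ and $h\in H_Z$ with*
$$d_Z(x,hkx)\le D,\qquad d_Z(x,kx)>L-D,\qquad d(x,hkx)<d(x,kx).$$

*Proof.* It suffices to obtain the first inequality with $h\ne1$. The second then follows from $d_Z(kx,hkx)>L$, and the third from Lemma 4.2(a).

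Start with $A_0=\{x\}$ and $K_0=1$. Let $K_{j+1}$ be generated by the groups $H_Z$ for which $Z$ meets $A_j$. Let $A_{j+1}$ be the hull of the $1$-neighbourhood of $K_{j+1}A_j$. Then $A_j$ is $K_j$-invariant. The sets $A_j$ increase and exhaust $X$, so $k\in K_{j+1}\setminus K_j$ for some $j$. We prove by induction that
$$H_Z\not\le K_j\quad\Longrightarrow\quad\operatorname{diam}\pi_ZA_j\le D_0,\tag{4.1}$$
and obtain the lemma along the way. For $j=0$, (4.1) is trivial.

Assume (4.1) for $j$, and let $k\in K_{j+1}$. Write $k\in t_1\cdots t_\ell K_j$, where $t_i\in H_{Z_i'}$, each cone $Z_i'$ meets $A_j$, and $\ell$ is minimal. Then $Z_i'\ne Z_{i+1}'$. Also $t_i\notin K_j$: otherwise we could move $t_i$ to the right, since $K_j$ permutes the cones meeting $A_j$. So (4.1) applies to $Z_i'$ and gives
$$d_{Z_i'}(A_j,t_iA_j)>L-D_0\ge5B.$$
Put $g_i=t_1\cdots t_i$ and $Z_i=g_{i-1}Z_i'=g_iZ_i'$. Then
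$$A_j,\ Z_1,\ g_1A_j,\ \dots,\ Z_\ell,\ g_\ell A_j=kA_j$$
is a chain.

If $k\notin K_j$, then $\ell\ge1$, and Lemma 4.3(a) gives $d_{Z_1}(kx,t_1A_j)\le B$. Hence $d_{Z_1}(x,t_1^{-1}kx)\le D_0+B=D$. This proves the lemma for $k$.

Now suppose that $H_Z\not\le K_{j+1}$. Then $Z$ misses every $K_{j+1}$-translate of $A_j$. So Lemma 4.3(b) applies to $Z$ and to every $K_{j+1}$-translate of the chains just constructed. It gives $\operatorname{diam}\pi_Z(K_{j+1}A_j)\le3B$. Preimages of convex sets under $\pi_Z$ are convex, so $\pi_ZA_{j+1}$ lies in the hull of a set of diameter at most $3B+2$. This proves (4.1) for $j+1$. ∎

## 5. Cubulating the filling

Apply Proposition 3.1 to each $Z_P$ with $b=2B$, and let $E$ bound the resulting constants. Choose
$$L\ge\max(2D+6B,\ E+2B),$$
so large that each element of the set $F$ in (C) moves some vertex of each $Z_P$ by at most $L$.

The proposition gives finite-index subgroups $N\le M$ of each infinite $P$. Since $M$ is normal, $P$ permutes the $M$-orbits of hyperplanes, and so $N$ is normal too. By conjugation we obtain equivariant families $N_Z\le M_Z$ indexed by the cones. Define normal subgroups $K\le K^+$ of $G$ by
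$$K=\langle N_Z: Z\text{ a cone}\rangle,\qquad K^+=\langle M_Z:Z\text{ a cone}\rangle.$$
Lemma 4.4 applies to both families. The group $G/K$ is hyperbolic by (M1) and (C), where we take $N_P=1$ for finite $P$.

If $U$ crosses $Z$, then $\pi_ZC(U)=C(U)\cap Z$ is the carrier of $U$ in $Z$. So the distances in (M2) and (M3) are the same in $Z$ as in $X$.

**Lemma 5.1.** *The group $K^+$ acts freely on $X$ and satisfies (★).*

*Proof.* By Lemma 4.4, a nontrivial element moves every vertex by more than $L-D>\dim X$. So it preserves no cube.

Let $U,U'$ be equal or crossing, let $k\in K^+$, and let $y\in C(U)\cap C(kU')$. Put $y'=k^{-1}y\in C(U')$. We prove (★) by induction on $d(y,y')$. We may assume that $k\ne1$. Lemma 4.4 gives a cone $Z$ and $m\in M_Z$ with
$$d_Z(y,my')\le D,\qquad d_Z(y,y')>2B,\qquad d(y,my')<d(y,y').$$
It suffices to show that $U,mU'$ are equal or crossing according as $U,U'$ are. We can then apply the inductive hypothesis to $U$, $mU'$ and $km^{-1}$.

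Pick $z\in C(U)\cap C(U')$. Since $d_Z(y,y')>2B$, at least one of $U,U'$ crosses $Z$.

- If both cross $Z$, apply (M2), using $d_Z(y,my')\le D$.
- If only $U'$ does, then $d_Z(y,z)\le B$, so $d_Z(z,my')\le D+B$. By (M2), $mU'=U'$.
- If only $U$ does, then $d_Z(z,y')\le B$, so $d_Z(y,mz)\le D+B$. By (M2), $mU=U$, and so $(U,mU')=m(U,U')$. ∎

### Walls

Call two hyperplanes *neighbours* if they cross a common cone $Z$ and lie in one $M_Z$-orbit. A *wall* is a class $\omega$ of the equivalence relation this generates. Let $C(\omega)$ be the union of the carriers of its members. The group $G$ permutes the walls, and each wall lies in one $K^+$-orbit of hyperplanes.

Take a shortest sequence $U_0,\dots,U_\ell$ of successive neighbours joining two members of a wall, and let $Z_1,\dots,Z_\ell$ be the cones used. Then $U_{i-1}\ne U_i$ and $Z_i\ne Z_{i+1}$. By (M2),
$$d_{Z_i}(C(U_{i-1}),C(U_i))>L.$$
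So $C(U_0),Z_1,\dots,Z_\ell,C(U_\ell)$ is a chain. By Lemma 4.3(a),
$$d_{Z_i}(x,y)>L-2B\qquad\text{for }x\in C(U_0),\ y\in C(U_\ell).\tag{5.1}$$
For every wall $\omega$ and cone $Z$, we also have
$$M_Z\omega=\omega\qquad\text{or}\qquad\operatorname{diam}\pi_ZC(\omega)\le3B.\tag{5.2}$$
The first alternative holds if a member of $\omega$ crosses $Z$. Otherwise the second holds by Lemma 4.3(b).

Let $Y=K\backslash X^{(1)}$. The group $G/K$ acts properly and cocompactly on this graph, so $Y$ is hyperbolic.

For a wall $\omega$, let $\Omega=K\omega$ be the union of its $K$-translates. The members of $\Omega$ crossing a cone $Z$ form a union of $M_Z$-orbits. Hence $\varepsilon_\Omega(x,nx)=0$ for $x\in Z$ and $n\in N_Z$. The homomorphism $k\mapsto\varepsilon_\Omega(x,kx)$ is independent of $x$, so it vanishes on $K$.

Thus $\varepsilon_\Omega(x,\cdot)$ descends to $Y$ and partitions its vertices into two parts. The edges cut by this partition are the images of the edges dual to members of $\Omega$. These partitions form a $G/K$-invariant family, and each edge of $Y$ is cut by exactly one of them. We now verify the other two hypotheses of (D).

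Call a path in $X$ *taut* if it is a lift of a geodesic of $Y$. Equivalently, it is a geodesic whose ends $x,y$ satisfy $d(x,y)=d(x,Ky)$. Subpaths of taut paths are taut.

**Lemma 5.2.** *If a taut path joins $x\in C(\omega)$ to $y\in C(k\omega)$, where $k\in K$, then $k\omega=\omega$.*

*Proof.* Keeping the wall $k\omega$ fixed, choose $k$ so that $y'=k^{-1}y\in C(\omega)$ is as close to $y$ as possible. Suppose that $k\ne1$. Lemma 4.4 gives a cone $Z$ and $n\in N_Z$ with
$$d_Z(y,ny')\le D,\qquad d_Z(y,y')>L-D,\qquad d(y,ny')<d(y,y').$$
If $n\omega=\omega$, then $kn^{-1}$ contradicts the choice of $k$. So (5.2) gives $d_Z(x,y')\le3B$. Therefore
$$d_Z(x,y)>L-D-3B\ge D+3B\ge d_Z(x,n^{-1}y).$$
By Lemma 4.2(a), $d(x,n^{-1}y)<d(x,y)$. This contradicts tautness. ∎

Each $N_Z$ acts cocompactly on $Z$. So there is a constant $\Delta$ with $d(p,N_Zq)\le\Delta$ for all cones $Z$ and all $p,q\in Z$.

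**Lemma 5.3.** *The image of $C(\omega)$ in $Y$ is quasiconvex.*

*Proof.* By Lemma 5.2, a geodesic with ends in this image lifts to a taut path $\gamma$ with ends $x,y\in C(\omega)$. Take a chain as above with $x\in C(U_0)$ and $y\in C(U_\ell)$.

By (5.1), $\gamma$ has vertices $a_i,b_i$ with $d_{Z_i}(a_i,x)=d_{Z_i}(b_i,y)=B+1$. These vertices lie in $Z_i$, by Lemma 4.2(b). Put $b_0=x$ and $a_{\ell+1}=y$. By Lemma 4.3(a), both $b_i$ and $a_{i+1}$ are within $2B+1$ of $C(U_i)$.

The subpaths between consecutive terms of $b_0,a_1,b_1,\dots,b_\ell,a_{\ell+1}$ cover $\gamma$. The subpath between $a_i$ and $b_i$ lies in $Z_i$, whose image in $Y$ is within $\Delta$ of the image of $C(\omega)$. The subpath between $b_i$ and $a_{i+1}$ lies within $4B+2$ of $C(U_i)$. This is because a hyperplane separating one of its vertices from $C(U_i)$ also separates one of its ends from $C(U_i)$. ∎

**Lemma 5.4.** *Two vertices of $Y$ at distance $t$ are separated by at least $t/(1+\Delta)$ of the partitions.*

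*Proof.* Lift a geodesic between them to a taut path $\gamma$ from $x$ to $y$. Let $\nu$ be the number of sets $\Omega=K\omega$ with $\varepsilon_\Omega(x,y)=1$. By Lemma 5.2, if a member of a wall $\omega$ crosses $\gamma$, then every member of $K\omega$ that crosses $\gamma$ belongs to $\omega$.

Call a cone $Z$ *big* if $d_Z(x,y)>L-2B$.

*Claim 1: at most $\nu$ hyperplanes cross $\gamma$ and cross no big cone.*

Let $U$ be such a hyperplane, and let $\omega$ be its wall. Suppose that another member of $\omega$ crosses $\gamma$. By (5.1), the first cone in a chain from $U$ to that member is big, and $U$ crosses it. This is a contradiction. So $U$ is the only member of $K\omega$ crossing $\gamma$, which proves the claim.

*Claim 2: there are at most $\nu$ big cones, and each satisfies $d_Z(x,y)\le\Delta$.*

Let $Z$ be big, and put $p=\pi_Zx$ and $q=\pi_Zy$. Tautness and Lemma 4.2(a) give $d(p,N_Zq)=d(p,q)$. Hence $E<d(p,N_Zq)=d_Z(x,y)\le\Delta$. By (M3), some $M_Z$-orbit $O_Z$ of hyperplanes crossing $Z$ has $\varepsilon_{O_Z}(x,y)=1$ and has all its carriers more than $2B$ from $p$ and $q$. Let $\omega_Z$ be the wall containing $O_Z$.

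We show that no $U\in\omega_Z\setminus O_Z$ crosses $\gamma$. Suppose that $z\in\gamma\cap C(U)$. Take a shortest sequence of neighbours $U_0,\dots,U_\ell=U$ with $U_0\in O_Z$. Its first cone $Z_1$ differs from $Z$.

By Lemma 4.3(a), $d_{Z_1}(z,C(U_1))\le B$. Since $Z$ meets $C(U_0)$, every point of $\pi_{Z_1}Z$ is within $B$ of $\pi_{Z_1}C(U_0)$. So $d_{Z_1}(z,Z)>L-2B>B$. This shows that $z\notin Z$, and Lemma 4.2(c) gives $\pi_Zz\in\pi_ZZ_1$. As $Z_1$ meets $C(U_0)$, the point $\pi_Zz$ is within $B$ of $C(U_0)$. By Lemma 4.2(b), it is also within $B$ of $p$ or $q$. This contradicts the choice of $O_Z$.

Thus all members of $K\omega_Z$ crossing $\gamma$ lie in $O_Z$, and so $\varepsilon_{K\omega_Z}(x,y)=1$. It remains to check that $K\omega_Z$ determines $Z$. Take any member crossing $\gamma$, and a vertex $z\in\gamma$ in its carrier. Then $\pi_Zz$ is more than $2B$ from $p$ and $q$. By Lemma 4.2(b), the subpath of $\gamma$ of length $2B$ centred at $z$ lies in $Z$. At most one cone contains this subpath, since distinct cones intersect in diameter at most $B$. This proves Claim 2.

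Exactly $d_Z(x,y)$ hyperplanes cross both $\gamma$ and $Z$. The two claims therefore give $t\le\nu+\nu\Delta$. ∎

By Lemmas 5.3 and 5.4 and by (D), the hyperbolic group $G/K$ acts properly and cocompactly on a CAT(0) cube complex.

## 6. Proof of the Theorem

For $\Omega=K\omega$, let $G_\Omega\ge K$ be its stabilizer in $G$. There are finitely many orbits of edges in $Y$, and each edge is cut by exactly one partition. So $G_\Omega/K$ acts cocompactly on the set of edges cut by $\Omega$. By Lemma 5.3, it is quasiconvex in $G/K$. By (A), $G/K$ is virtually torsion-free, and the image of each product $G_\Omega G_{\Omega'}$ is separable in $G/K$.

Say that $\Omega$ and $\Omega'$ *touch* if some of their members do. We allow $\Omega=\Omega'$. There are finitely many $G$-orbits of touching pairs. So, for each touching pair, the set
$$\{g\in G:\Omega\text{ touches }g\Omega'\}$$
is a finite union of double cosets $G_\Omega\,g_i\,G_{\Omega'}$.

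Take one touching pair from each orbit. In a finite quotient of $G/K$, separate $G_\Omega G_{\Omega'}$ from each of the finitely many $g_i$ lying outside it. Intersecting kernels gives a finite-index normal subgroup $G'\ge K$ of $G$ such that
$$g\in G'\text{ and }\Omega\text{ touches both }\Omega'\text{ and }g\Omega'\quad\Longrightarrow\quad g\in G_\Omega G_{\Omega'}.\tag{6.1}$$
We may also assume that $G'/K$ is torsion-free. Since $K$ acts freely on $X$, so does $G'$.

We check (★) for $G'$. Let $U\in\Omega$ and $U'\in\Omega'$ be equal or crossing, and suppose that $U$ touches $gU'$ with $g\in G'$. By (6.1), $g=aa'$ with $a\in G_\Omega$ and $a'\in G_{\Omega'}$. The hyperplanes
$$a^{-1}U\in\Omega\subset K^+U\qquad\text{and}\qquad a'U'\in\Omega'\subset K^+U'$$
touch. By Lemma 5.1, they are equal or crossing according as $U,U'$ are. Translating by $a$ gives the same conclusion for $U$ and $gU'$.

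So $G'$ acts freely and satisfies (★). By Lemma 2.1, the action of $G$ on $X$ is virtually special. ∎
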